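\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title{Optimal weak Harnack inequalities for fully nonlinear uniformly
parabolic equations with critical and supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

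\begin{abstract}
The optimal form of the weak Harnack inequality for fully nonlinear
uniformly parabolic equations with a first order coefficient $\mu\in L^q$
is determined for every $q$. For $q\ge n+2$, the inequality holds for
$L^p$-viscosity supersolutions with every exponent below the best exponent
for $\mu=0$. For $n+1\le q<n+2$ it is false, and is replaced for strong
supersolutions by an estimate of $\log^+u$ in $L^\beta$, with the sharp
exponent $\beta=(n+1)q/(n+2-q)$. For $q<n+1$ no estimate survives. In each
case the optimal power of $\|\mu\|_{L^q}$ in the constant is found.

\medskip
\noindent{\it Keywords: fully nonlinear parabolic equations, viscosity
solutions, weak Harnack inequality, supercritical drift.}

\noindent{\it MSC: 35K10, 35K55, 35B45, 35D40.}
\end{abstract}

\section{Introduction}

The regularity theory of non-divergence form equations with measurable
coefficients rests on the work of Krylov and Safonov \cite{KrS}. It was
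carried over to viscosity solutions by Caffarelli \cite{Caf} and, for
parabolic equations, by L.~Wang \cite{W}. Measurable ingredients are
accommodated by the $L^p$-viscosity solutions of \cite{CCKS,CKS}. For
supersolutions, the theory reduces to the extremal equation
\begin{equation}\label{E}
u_t+\cP^+(D^2u)+\mu|Du|+f=0\quad\text{in }Q:=(-10,10)^n\times(0,10],
\end{equation}
where $\mu\in L^q(Q)$ and $f\in L^p(Q)$ are nonnegative. Put
\[
J_1:=(-1,1)^n\times(0,\tfrac12],\qquad J_2:=(-1,1)^n\times(9,10].
\]
Koike, \'Swi\k{e}ch and Tateyama \cite[Theorem 3.4]{KST} proved that if
$q>n+2$ and $p_1<p\le q$, with $p_1<n+1$ recalled in Section 2, then
nonnegative $L^p$-viscosity supersolutions satisfy
\begin{equation}\label{WH}
\|u\|_{L^{\e}(J_1)}\le C_0\Big(\inf_{J_2}u+\|f\|_{L^p(Q)}\Big).
\end{equation}
Their $\e$ and $C_0$ both depend on $\|\mu\|_{L^q(Q)}$ in an unspecified way.

Several results at the critical scaling are known for strong solutions and
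for diffusions. Following the elliptic work of Safonov \cite{Saf}, Chen
obtained growth theorems and the Harnack inequality for drifts in scale
invariant Lebesgue spaces \cite{Ch1}, and under the Morrey condition
$\int_{Q_r}\mu^{n+1}\le Sr$ on all parabolic cylinders $Q_r$ \cite{Ch2}.
Krylov \cite{Kr21,Kr26} developed an extensive theory, including power type
lower bounds for hitting probabilities, under Morrey type conditions with
smallness at small scales. These hypotheses exclude general $\mu\in L^q$
with $q<n+2$, for which solutions can lose continuity \cite{Ch2}. Sharp
dependence of Harnack constants on unbounded coefficients was studied for
elliptic equations by Sirakov and Souplet \cite{SS}. A weak Harnack
inequality for $\log u$ was recently found by Bowman \cite{Bow} in a
different setting, that of degenerate elliptic equations without drift.

We determine what becomes of \eqref{WH} for every $q$. Let $\e_*$ be the
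supremum of the admissible exponents when $\mu=f=0$, let $m$ be the bracket
in \eqref{WH}, and let $\beta=(n+1)q/(n+2-q)$. The results are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
range of $q$&quantity estimated&bound\\ \hline
$q>n+2$&$\|u/m\|_{L^\e(J_1)}$, any $\e<\e_*$&$\exp C(1+\|\mu\|_{L^q}^2)$\\
$q=n+2$&$\|u/m\|_{L^\e(J_1)}$, any $\e<\e_*$&$\exp C(1+\|\mu\|_{L^q}^{n+2})$\\
$n+1<q<n+2$&$\|\log^+(u/m)\|_{L^\beta(J_1)}$&$C(1+\|\mu\|_{L^q}^2)$\\
$q=n+1$&$\|\log^+(u/m)\|_{L^\beta(J_1)}$&$C(1+\|\mu\|_{L^q}^{n+1})$\\
$q<n+1$&none&
\end{tabular}
\end{center}
Neither $\e_*$, nor $\beta$, nor any of the four powers of $\|\mu\|_{L^q}$
can be improved. The first two lines concern $L^p$-viscosity supersolutions
with $p_1<p\le q$; only the pair $p=q=n+2$ is not treated. The next two
concern strong supersolutions with $p=n+1$. For viscosity supersolutions we
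prove them only as a priori estimates, assuming that $\mu\in L^{n+2}$
qualitatively. We do not compute $\e_*$ or discuss $\e=\e_*$.

The proof has two main ingredients. The first is a lower bound along tubes
which is linear in $\int\mu^{n+1}$ and needs no smallness. It comes from
sliding a barrier and using the area formula, as in \cite{Cab,Sav,YW,Moo}
and \cite{Bow}. The point is that $\Phi=\log(1-|x|^2)$ satisfies
$|D\Phi|^{n+1}\le C|\det D^2\Phi|$. The second is a growth lemma for level
sets, based on an isoperimetric inequality for an oriented lattice. We also
use the covering argument at small density of Caffarelli and Peral
\cite{CP}, a variant of Maz'ya's truncation method \cite{Maz}, and
integration of $\log u$ along curves in the manner of Li and Yau \cite{LY}.
The exponent $\beta$ is the one suggested by the integral estimates for
Hamilton--Jacobi equations in \cite{CGPT}. Those estimates use a divergence
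structure, which is absent here.

Section 2 collects known results and reduces the problem to smooth
supersolutions. The main theorems are stated and proved in Section 3.
Section 4 gives two applications, and Section 5 contains the examples which
show optimality.

\section{Preliminaries}

Fix $0<\lambda\le\Lambda$ and set
$\cP^+(X)=\max\{-\Tr(aX):\lambda I\le a\le\Lambda I\}$ and
$\cP^-(X)=-\cP^+(-X)$. We write $\|\cdot\|_r$ for the norm of $L^r(Q)$ and
$\partial_p$ for the parabolic boundary. The exponents $p,q$ are finite.
Unless we say otherwise, $C$ and $c$ are positive constants depending only
on $n,\lambda,\Lambda$ and the exponents in the statement at hand.

\begin{dfn}
A function $u\in C(Q)$ is an $L^p$-viscosity supersolution of \eqref{E} if
the following never occurs: for some $\phi\in W^{2,1}_{p,\rm loc}$ and some
cylinder $B_r(x)\times(t-r^2,t]\subset Q$, the function $u-\phi$ attains its
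minimum over the cylinder at $(x,t)$, while
$\phi_t+\cP^+(D^2\phi)+\mu|D\phi|+f$ has negative essential supremum there.
It is a strong supersolution if $u\in W^{2,1}_{n+1,\rm loc}(Q)$ and the left
side of \eqref{E} is nonnegative a.e.
\end{dfn}

We let $\e_*=\e_*(n,\lambda,\Lambda)$ be the supremum of those $\e$ for which
\eqref{WH} holds, with some $C_0$, for all nonnegative strong supersolutions
with $\mu=f=0$. It is positive by \cite{KrS,W}, and finite because of the heat
kernel.

In the next two propositions $U=\Omega\times(t_1,t_2]$, where $\Omega$ is a
smooth bounded domain, and constants may depend on $U$.

\begin{prop}\label{solv}
{\rm(i)} {\rm(\cite{CKS}; see \cite[Propositions 2.3 and 2.5]{KST})}
There is $p_1\in[\frac{n+2}2,n+1)$ such that, for $p>p_1$ and $g\in L^p(U)$,
the problem $w_t+\cP^\pm(D^2w)=g$, $w=0$ on $\partial_pU$, has a unique
solution $w\in C(\overline U)\cap W^{2,1}_{p,\rm loc}(U)$. The map
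$g\mapsto w$ is order preserving and Lipschitz from $L^p$ to $L^\infty$, and
$\|w\|_{W^{2,1}_p(U')}\le C(U')\|g\|_{L^p(U)}$ for $U'$ at positive distance
from $\partial_pU$.

{\rm(ii)} {\rm(\cite{DKL})} If $p>n+1$, the problem with smooth boundary
data $\zeta$ has a unique solution in $W^{2,1}_p(U)$, of norm at most
$C(\|g\|_{L^p(U)}+\|\zeta\|_{W^{2,1}_p(U)})$.
\end{prop}

\begin{prop}\label{abp}{\rm(\cite{Kr86,Tso}; see \cite[Chapter VII]{L})}
Let $z\in C(\overline U)\cap W^{2,1}_{n+1,\rm loc}(U)$ and $z\le0$ on
$\partial_pU$.

{\rm(i)} If $z_t+\cP^-(D^2z)-\mu|Dz|\le g$ a.e.\ in $\{z>0\}$, then
$\sup z\le C(1+\|\mu\|_{L^{n+1}(U)}^n)\|g\|_{L^{n+1}(U)}$.

{\rm(ii)} If $z\le1$, then
$\sup z\le C\|(z_t+\cP^-(D^2z))^+\|_{L^{n+1}(\{z>0,\,|Dz|\le1\})}$.
\end{prop}

Part (ii) is the contact set form of the estimate. Its proof uses only points
where $z>0$ and $z$ is touched by an affine function of $x$ with slope at
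most $c\sup z$, where $c$ may be taken as small as we like.

\begin{prop}\label{lin}{\rm(\cite[Section 1]{Kr12})}
For each $\theta>0$ there is $c(\theta)>0$ with the following property. If
$0\le\psi\in W^{2,1}_{n+1}(Q)$ and $\psi_t+\cP^+(D^2\psi)\ge\one_E$, where
$E\subset J_1$ and $|E|\ge\theta$, then $\sup_Q\psi\ge c(\theta)$.
\end{prop}

We work under one of two hypotheses, always with $u,\mu,f\ge0$.
\begin{itemize}
\item[(V)] $u$ is an $L^p$-viscosity supersolution of \eqref{E},
$\mu\in L^q(Q)$, $f\in L^p(Q)$, and
\begin{equation}\label{pq}
q\ge n+2,\qquad p_1<p\le q,\qquad (p,q)\ne(n+2,n+2).
\end{equation}
\item[(S)] $u$ is a strong supersolution of \eqref{E} and
$\mu,f\in L^{n+1}(Q)$.
\end{itemize}
Under \eqref{pq}, the imbedding theorem \cite[Lemma II.3.3]{LSU} gives
$\|\mu Dw\|_p\le C\|\mu\|_q\|w\|_{W^{2,1}_p(Q)}$. Splitting $\mu$ into a
bounded part and a small part, we see that $w\mapsto\mu Dw$ is compact from
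$W^{2,1}_p$ to $L^p$, and that for every $\eta>0$
\begin{equation}\label{interp}
\|\mu Dw\|_p\le\eta\|w\|_{W^{2,1}_p(Q)}+C(\eta,\mu)\|w\|_\infty .
\end{equation}
The same is true in smooth cylinders.

\begin{lem}\label{corr}
Under \eqref{pq} there is $W\in W^{2,1}_p(Q)$ such that
\[
W_t+\cP^-(D^2W)-\mu|DW|\ge f\ \text{ a.e.},\qquad
0\le W\le C(1+\|\mu\|_q^q)\|f\|_p .
\]
\end{lem}

\begin{proof}
Extend functions on $Q$ by zero to $B_{20n}\times(-1,10]$, and let $S$ be the
solution operator of Proposition \ref{solv}(i) for $\cP^-$ in this cylinder.
The map $g\mapsto f+\mu|DSg|$ is compact on $L^p(Q)$, and is continuous by
\eqref{interp}. If $\|\mu\|_q\le c$, it preserves
$\{g\ge0:\|g\|_p\le2\|f\|_p\}$. Schauder's theorem then gives the lemma, with
equality in the equation.

In general, split $(0,10]$ into $k\le C(1+\|\mu\|_q^q)$ intervals
$I_i=(t_{i-1},t_i]$ on each of which $\mu$ has norm at most $c/2$, and put
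$t_{k+1}=11$. Let $w_i$ be the solution just constructed for
$\mu\one_{I_i\cup I_{i+1}}$ and $f\one_{I_i}$. It vanishes for $t\le t_{i-1}$,
and $0\le w_i\le M:=C\|f\|_p$. Let $\Theta$ be smooth, concave and
nondecreasing, with $\Theta(s)=s$ for $s\le M$ and $\Theta$ constant for
$s\ge2M$. Let $\chi_i(t)$ increase smoothly from $0$ to $2M$ on $I_{i+1}$.
Since $p>\frac{n+2}2$, we have $|Dw_i|^2\in L^p$. Thus
$W_i=\Theta(w_i+\chi_i)$ lies in $W^{2,1}_p(Q)$ and satisfies the required
inequality with right side $f\one_{I_i}$. Take $W=\sum_iW_i$.
\end{proof}

\begin{lem}\label{pen}
Assume {\rm(V)} with $f$ bounded. Let $U=\Omega\times(t_1,10]$ be a smooth
cylinder with $\overline U\subset Q$, and let $\eta>0$. Then there is a strong
supersolution $w\in W^{2,1}_{n+1}(U)$ of \eqref{E} in $U$ with
$u-2\eta\le w\le u$.
\end{lem}

\begin{proof}
We use a penalization of Lewy--Stampacchia type. Increasing $p$ within
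\eqref{pq}, we may assume $p>n+1$. Denote the left side of \eqref{E} by $F[u]$.
Choose a smooth $\zeta$ with $u-\eta\le\zeta\le u$, and a continuous
$\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,-\eta]$ and to $0$ on
$[0,\infty)$. Consider
\[
F[w]=|F[\zeta]|\,\vartheta(w-\zeta)\ \text{ in }U,\qquad
w=\zeta\ \text{ on }\partial_pU .
\]
If all terms other than $w_t+\cP^+(D^2w)$ are multiplied by a number in
$[0,1]$, the solutions are bounded in $L^\infty$ by Proposition \ref{abp}(i),
hence in $W^{2,1}_p$ by Proposition \ref{solv}(ii) and \eqref{interp}. The
Leray--Schauder theorem therefore gives a solution $w\in W^{2,1}_p(U)$.

On $\{w<\zeta-\eta\}$ we have $F[w]\ge F[\zeta]$, so $w\ge\zeta-\eta$ by
Proposition \ref{abp}(i). If $w\le u$ fails, then $u-(w-\kappa t)$ has a
negative minimum for some $\kappa>0$, necessarily off $\partial_pU$. Near the
minimum point $w>\zeta$, so $F[w-\kappa t]=-\kappa$. This contradicts (V).
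\end{proof}

For $g\ge0$ on $Q$, extended by zero, and $\tau>0$, set
\[
g^\#(\tau):=\sup_{|E|\le\tau}\Big(\frac1\tau\int_Eg^{n+1}\Big)^{1/(n+1)} .
\]
This is subadditive in $g$ and nonincreasing in $\tau$. For every $E$ and
$q\ge n+1$,
\begin{equation}\label{sharp}
\int_Eg^{n+1}\le\max\{|E|,\tau\}\,g^\#(\tau)^{n+1},\qquad
g^\#(\tau)\le\|g\|_q\,\tau^{-1/q}.
\end{equation}

\begin{prop}\label{red}
Assume {\rm(V)} or {\rm(S)}. There are $u_j>0$ and $\mu_j\ge0$ in
$C^\infty(\overline Q)$ such that
$(u_j)_t+\cP^+(D^2u_j)+\mu_j|Du_j|\ge0$, $\mu_j^\#\le2\mu^\#$,
$\|\mu_j\|_r\le2\|\mu\|_r$ for $r\ge n+1$, and
\[
\liminf_ju_j\ge u\ \text{ in }Q,\qquad
\limsup_j\,\inf_{J_2}u_j\le\inf_{J_2}u+E_f .
\]
Under {\rm(V)} one may take $E_f=C(1+\|\mu\|_q^q)\|f\|_p$. Under either
hypothesis one may take $E_f=C(1+\|\mu\|_{n+1}^n)\|f\|_{n+1}$, with $C$
independent of $p$ and $q$.
\end{prop}

\begin{proof}
Under (V), add to $u$ the function $W$ of Lemma \ref{corr}. For the first
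choice of $E_f$ we construct $W$ from $f$. For the second we construct it from
$(f-N)^+$ with $N$ large, so that $W$ is uniformly small. Then $u+W$ is an
$L^p$-viscosity supersolution with $f$ replaced by $0$, respectively
$\min\{f,N\}$. By Lemma \ref{pen}, it remains to treat a nonnegative strong
supersolution $w$ in a cylinder almost filling $Q$. After the dilation
$(x,t)\mapsto(\kappa x,5+\kappa^2(t-5))$, with $\kappa<1$ close to $1$, we
may assume that $w$ is defined near the closure of a smooth cylinder $U$ whose
interior contains $\overline Q$. This accounts for the factors $2$.

We may replace $\mu$ by $\min\{\mu,N\}$ if we add
$|w_t+\cP^+(D^2w)|\one_{\{\mu>N\}}$ to $f$, and this term tends to $0$ in
$L^{n+1}$. Now write the inequality as
\[
\mathcal Lw:=w_t-\Tr(aD^2w)+\mu\,e\cdot Dw\ge-f,
\]
with measurable $\lambda I\le a\le\Lambda I$ and $|e|\le1$, and mollify
$w,a,e$ and the bounded function $\mu$. This does not increase $\mu^\#$ or
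$\|\mu\|_r$. The mollified objects satisfy
$\tilde{\mathcal L}\tilde w\ge-g$ in $U$ for a smooth $g\ge0$ whose
$L^{n+1}$ norm exceeds that of $f$ by as little as we wish. Solve
$\tilde{\mathcal L}h=g$ in $U$ with $h=0$ on $\partial_pU$. Then $h\ge0$ is
smooth on $\overline Q$ and is bounded by Proposition \ref{abp}(i). Take
$u_j=\tilde w+h+1/j$ along a diagonal sequence.
\end{proof}

\section{The weak Harnack inequality}

\begin{thm}\label{T1}
Assume {\rm(V)}, and let $0<\e<\e_*$. Put $\sigma=2$ if $q>n+2$ and
$\sigma=n+2$ if $q=n+2$. There is $C=C(n,\lambda,\Lambda,p,q,\e)$ such that
\[
\|u\|_{L^\e(J_1)}\le\exp\big(C(1+\|\mu\|_q^\sigma)\big)
\Big(\inf_{J_2}u+\|f\|_p\Big).
\]
\end{thm}

In the next two theorems, $u$ satisfies (S), or it satisfies (V) for some
pair of exponents on which the constants do not depend. We assume
$f\in L^{n+1}(Q)$ and $\mu\in L^q(Q)$ with $q\ge n+1$. We let $m$ be any
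positive number with $m\ge\inf_{J_2}u+\|f\|_{n+1}$, and put
\[
\Gamma:=1+\|\mu\|_q^2\ \text{ if }q>n+1,\qquad
\Gamma:=1+\|\mu\|_{n+1}^{n+1}\ \text{ if }q=n+1 .
\]

\begin{thm}\label{T2}
Let $n+1\le q<n+2$ and $\beta=\frac{(n+1)q}{n+2-q}$. There is
$C=C(n,\lambda,\Lambda,q)$ such that
\[
\big\|\log^+(u/m)\big\|_{L^\beta(J_1)}\le C\,\Gamma .
\]
\end{thm}

Behind both results is an estimate for the decreasing rearrangement $u^*$ of
$u|_{J_1}$. Define
\[
\omega(\tau,b):=(\tau b^{n+2})^{1/(n+1)}+\tau b^2 .
\]

\begin{thm}\label{T3}
Let $0<\e<\e_*$. There is $C=C(n,\lambda,\Lambda,q,\e)$ such that, for
$0<s\le1$,
\[
u^*(s)\le m\,s^{-1/\e}\exp\Big(C\Gamma+
C\int_s^1\omega\big(\tau,\mu^\#(\tau)\big)\frac{d\tau}\tau\Big).
\]
\end{thm}

The factors in $E_f$ are polynomial in the norm of $\mu$. Hence, by
Proposition \ref{red} and Fatou's lemma, it suffices to prove these theorems
when
\begin{equation}\label{smooth}
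u,\mu\in C^\infty(\overline Q),\qquad u>0,\qquad
u_t+\cP^+(D^2u)+\mu|Du|\ge0 .
\end{equation}
We assume \eqref{smooth} for the rest of this section.

For Theorem \ref{T2} we must record where the coefficient is actually used.
Given $P\in(0,\infty]$, $r\in(0,1]$ and $\ell>0$, put
\[
\nu_P:=\mu\min\Big\{1,\frac{|Du|}u\Big\}\one_{\{|Du|\le P\}},\qquad
g_{r,\ell}:=r\nu_P+\frac\ell P\,\mu .
\]
For Theorems \ref{T1} and \ref{T3} only $P=\infty$ is needed, and then
$g_{r,\ell}\le r\mu$. Considering the cases $|Du|\le P$ and $|Du|>P$, we find
for $N\ge1$ that
\begin{equation}\label{key}
r\mu\min\Big\{1,\frac{r|Du|}u\Big\}\le Ng_{r,\ell}
\quad\text{wherever }r|Du|\le N\ell .
\end{equation}

A \emph{box} of size $r\in2^{\Z}$ is a set
$I=(x_0,t_0)+(-r,r)^n\times(0,r^2/2]$, where $x_0\in r(2\Z+1)^n$ and
$2t_0/r^2\in\{0,1,2,\dots\}$. Up to null sets, the boxes of each size tile
$\{t>0\}$, and each box splits into $2^{n+2}$ boxes of half the size. We set
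\[
I^+:=I+(0,9r^2),\qquad
\hat I:=(x_0,t_0)+B_{10\sqrt n\,r}\times(0,10r^2].
\]
Thus $I^+$ is a box, and $I\cup I^+\subset\hat I$.

\subsection{The case of a small coefficient}

\begin{lem}\label{small}
Let $0<\e'<\e_*$. There is $c_0>0$, and for each $\theta\in(0,1)$ there is
$\delta_\theta>0$, such that the following holds. If $I$ has size $r\le1$,
$\hat I\subset Q$, and
\[
|\{u\ge\ell\}\cap I|\ge\theta|I|,\qquad
\int_{\hat I}g_{r,\ell}^{n+1}\le\delta_\theta^{n+1}|\hat I|,
\]
then $u\ge c_0\theta^{1/\e'}\ell$ in $I^+$.
\end{lem}

\begin{proof}
Put $\tilde u=\ell^{-1}u(x_0+rx,t_0+r^2t)$. It satisfies \eqref{smooth} in
$U=B_{10\sqrt n}\times(0,10]\supset Q$ with coefficient
$\tilde\mu=r\mu(x_0+rx,t_0+r^2t)$. Let $A=\{\tilde u\ge1\}\cap J_1$. By
Proposition \ref{solv}(ii) and Schauder's theorem, for $N\ge1$ there is a
solution $\psi\in W^{2,1}_{n+3}(U)$ of
\[
\psi_t+\cP^+(D^2\psi)=N\one_A\min\{1,(1-\psi)^+\},\qquad
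\psi=0\ \text{ on }\partial_pU .
\]
It satisfies $0\le\psi\le1$ and $|D\psi|\le CN$. The right side is at least
$N/2$ on $A\cap\{\psi<\frac12\}$. By Proposition \ref{lin}, we can fix
$N=N(\theta)$ so that this set has measure less than $\theta|J_1|/2$. Then
$|\{\psi\ge\frac12\}\cap J_1|\ge\theta|J_1|/2$. The definition of $\e_*$ gives
$\psi\ge2c_0\theta^{1/\e'}$ in $J_2$, with $c_0$ independent of $\theta$.

Let $z=\psi-\tilde u$. On $\{z>0\}$ we have $\tilde u<1$, so this set misses
$A$, and $z_t+\cP^-(D^2z)\le\tilde\mu|D\tilde u|$ there. If also $|Dz|\le1$,
then $|D\tilde u|\le N':=CN+1$, and so
$|D\tilde u|\le N'\min\{1,|D\tilde u|/\tilde u\}$. By \eqref{key} and
Proposition \ref{abp}(ii), $\sup z\le CN'^2\delta_\theta$. Choose
$\delta_\theta$ so that this is at most $c_0\theta^{1/\e'}$.
\end{proof}

\subsection{Propagation along tubes}

The next lemma has no smallness hypothesis.

\begin{lem}\label{tube}
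Let $0<r\le1$, and suppose that the tube
\[
\cT=\{(x_1+tV+\xi,\,t_1+t):|\xi|\le r,\ 0\le t\le T\}
\]
lies in $\overline Q$. If $u(\cdot,t_1)\ge\ell$ in $B_r(x_1)$, then
\[
\log\frac{\ell}{u(x_1+TV,t_1+T)}\le
C\Big(1+\frac T{r^2}+T|V|^2+\frac1{r^{n+2}}\int_{\cT}g_{r,\ell}^{n+1}\Big).
\]
In particular, the last term may be replaced by $r^{-1}\int_{\cT}\mu^{n+1}$.
\end{lem}

\begin{proof}
Translate and rescale so that $(x_1,t_1)=0$, $\ell=1$, and the tube has radius
$2$. For $|y|<\frac12$ and $h>0$ put
\[
\phi=e^{-h-\kappa t}\varrho^2,\qquad \varrho=1-|\xi|^2,\qquad
\xi=x-tV-y\in B_1 .
\]
We compute
\[
e^{h+\kappa t}\big(\phi_t+\cP^+(D^2\phi)\big)\le
-\kappa\varrho^2+(4|V|+4n\Lambda+8\lambda)\varrho-8\lambda .
\]
This is nonpositive for $\kappa=(4|V|+4n\Lambda+8\lambda)^2/(32\lambda)$.
Let $H=-\log u(TV,T)-\kappa T-1$. By \eqref{key} with $N=8$, it is enough to
show that
\begin{equation}\label{Hb}
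H\le C\int_{\cT\cap\{|Du|\le4\}}
\Big(\mu\min\Big\{1,\frac{|Du|}u\Big\}\Big)^{n+1}.
\end{equation}

Let $0<h<H$. Then $\phi<u$ for $t=0$ and for $|\xi|=1$, whereas
$\phi(TV,T)\ge\frac{9e}{16}u(TV,T)>u(TV,T)$. Hence $\phi$ touches $u$ for a
first time, at an interior point. There $|Du|=|D\phi|\le4$,
$D^2(u-\phi)\ge0$ and $(u-\phi)_t\le0$. From \eqref{smooth} we obtain
\begin{equation}\label{cont}
|(u-\phi)_t|+\lambda\Delta(u-\phi)\le\mu|Du| .
\end{equation}

Let $v=\log u$ and $\Phi(\xi)=2\log(1-|\xi|^2)$. The map
$D\Phi=-4\xi/\varrho$ is a diffeomorphism of $B_1$ onto $\R^n$, and
\[
\det(-D^2\Phi)=4^n(1+|\xi|^2)\,\varrho^{-n-1}.
\]
The parameters $(y,h)$ are recovered from the contact point by the smooth map
\[
\xi=(D\Phi)^{-1}(Dv),\qquad y=x-tV-\xi,\qquad h=\Phi(\xi)-\kappa t-v .
\]
For this map,
\[
dh+Dv\cdot dy=-(v_t+V\cdot Dv+\kappa)\,dt,\qquad
D_xy=(-D^2\Phi)^{-1}(D^2v-D^2\Phi).
\]
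At a contact point, $v_t+V\cdot Dv+\kappa=(u-\phi)_t/u$ and
$D^2v-D^2\Phi=D^2(u-\phi)/u$. By \eqref{cont}, the Jacobian there is at most
$C(\mu\varrho|Dv|)^{n+1}$ in absolute value. Moreover
$\varrho|Dv|=4|\xi|\le4\min\{1,|Dv|\}$. The image of the contact set covers
$B_{1/2}\times(0,H)$, so \eqref{Hb} follows from the area formula.
\end{proof}

\subsection{Growth of level sets}

In the lattice $\{1,\dots,k\}^n\times\Z$, call $(i',j+1)$ a \emph{successor}
of $(i,j)$ if $|i'-i|_\infty\le1$. For a finite set $\cS$, let $\partial\cS$
consist of the elements of $\cS$ that have a successor outside $\cS$.

\begin{lem}\label{iso}
$\#\partial\cS\ge c(n)\min\{(\#\cS)^{n/(n+1)},k^n\}$.
\end{lem}

\begin{proof}
Let $M$ be the number of columns $\{i\}\times\Z$ which meet $\cS$. The top
element of $\cS$ in each column belongs to $\partial\cS$, so
$M\le\#\partial\cS$. We may thus assume $0<M\le k^n/2$. Let $s_j\le M$ be the
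number of elements of $\cS$ in layer $j$. By the relative isoperimetric
inequality in a cube, these elements have at least $s_j+cs_jM^{-1/n}$
successors. At most $s_{j+1}$ of the successors lie in $\cS$, and the others
are successors of elements of $\partial\cS$. Summing over $j\in\Z$ gives
$cM^{-1/n}\#\cS\le3^n\#\partial\cS$. Now use $M\le\#\partial\cS$ again.
\end{proof}

Let $D_a:=(-1-a,1+a)^n\times(0,\frac12+a]$, so that $D_0=J_1$.

\begin{lem}\label{grow}
Let $0<\e<\e_*$. There are $L\ge2$, $\delta,s_0\in(0,1)$ and $C$, depending
only on $n,\lambda,\Lambda,\e$, with the following property. Suppose that
$0\le a\le\frac12$, $0<s\le s_0$, and
\[
|\{u\ge\ell\}\cap D_a|\ge s,\qquad b\ge\max\{1,\nu_P^\#(s)\},\qquad
\ell\mu^\#(s)\le\delta P .
\]
Then
\[
\big|\{u\ge L^{-1/\e}e^{-C\omega(s,b)}\ell\}\cap D_{a+Cs^{1/(n+2)}}\big|\ge Ls .
\]
\end{lem}

\begin{proof}
Fix $\e'\in(\e,\e_*)$. We choose $\theta$ and $L$ first, then $\delta$, and
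finally $s_0$. Let $\rho\in2^{\Z}$ satisfy $\delta/2<\rho b\le\delta$. Put
$g=g_{\rho,\ell}$, so that $g^\#(s)\le2\delta$. Take
$A\subset\{u\ge\ell\}\cap D_a$ with $|A|=s$.

Consider the maximal boxes among those of size at most $\rho$ with
$|A\cap I|\ge\theta|I|$. They are disjoint and cover almost all of $A$. Each
has $|I|\le s/\theta$, and so $\hat I\subset D_{a+Cs^{1/(n+2)}}\subset Q$ if
$s_0$ is small. Call such a box bad if
$\int_{\hat I}g^{n+1}>\delta_\theta^{n+1}|\hat I|$, and good otherwise. By
Vitali's lemma, the bad boxes have total measure at most $C|E|$, where $E$ is
a disjoint union of some of their $\hat I$. By \eqref{sharp},
\[
\delta_\theta^{n+1}|E|\le\max\{|E|,s\}(2\delta)^{n+1}.
\]
Hence, for small $\delta$, the bad boxes have total measure at most $s/2$. For
each good box, Lemma \ref{small} gives $u\ge c_0\theta^{1/\e'}\ell$ in $I^+$.
One of the following two cases occurs.

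\smallskip
\emph{Case 1: the good boxes of size less than $\rho$ cover a part of $A$ of
measure at least $s/4$.} By maximality, $|A\cap I|\le2^{n+2}\theta|I|$ for
these boxes, so their total measure is at least $2^{-n-4}s/\theta$. Apply
Vitali's lemma to the $\hat I$. It shows that the union of the $I^+$ has
measure at least $c_1s/\theta$, where $c_1=c_1(n)$. Set $L=c_1/\theta$. Since
$\e<\e'$, we can fix $\theta$ so small that $L\ge2$ and
$c_0\theta^{1/\e'}\ge L^{-1/\e}$. This proves the lemma in Case 1.

\smallskip
\emph{Case 2: the good boxes of size $\rho$ cover a part of $A$ of measure at
least $s/4$.} From now on all boxes have size $\rho$. Let $N=s/|I|$, and let
$\cS_*$ be the family of the $I^+$ with $I$ good. Then $\#\cS_*\ge N/4$ and
$\rho\le Cs^{1/(n+2)}$. The boxes whose spatial projection meets
$(-1-a,1+a)^n$ form part of a lattice as in Lemma \ref{iso}, with
$k\ge1/\rho$. Give each of them the weight
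\[
w(I):=C_1\Big(1+\rho^{-n-2}\int_{\hat I}g^{n+1}\Big)\ge1 .
\]
Suppose that $\hat I\subset Q$ and $u\ge\ell'$ in $I$, where $\ell'\le\ell$.
Apply Lemma \ref{tube} to the tubes of radius $\rho$ from the centre of the
bottom of $I$ to the points of a successor of $I$. If $C_1$ is large, we get
\begin{equation}\label{step}
u\ge e^{-w(I)}\ell'\quad\text{in every successor of }I .
\end{equation}

Let $d(I)$ be the minimum of $\sum_{i<j}w(I_i)$ over all chains of successors
$I_0,\dots,I_j=I$ with $I_0\in\cS_*$ and $j\ge0$. The sets
$\cS_h=\{d\le h\}$, $h\ge0$, are finite and contain $\cS_*$. If
$I\in\partial\cS_h$, then $d(I)\le h<d(I)+w(I)$. Therefore
\[
\int_0^H\#\partial\cS_h\,dh\le\sum_{I\in\cS_H}w(I).
\]
Suppose that $\#\cS_H<LN$. The $\hat I$ have bounded overlap, and their union
over $\cS_H$ has measure at most $Cs$. By \eqref{sharp}, the right side is
then at most $CN$. By Lemma \ref{iso}, the left side is at least
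$cH\min\{N^{n/(n+1)},\rho^{-n}\}$. Consequently $\#\cS_H\ge LN$ for
\[
H:=C_2\big(N^{1/(n+1)}+N\rho^n\big)\le C\omega(s,b),
\]
provided $C_2$ is large.

A chain of weight at most $H$ has at most $H$ steps. It advances time by at
most
\[
H\rho^2\le C\big(s^{1/(n+1)}\rho^{n/(n+1)}+s\big)\le Cs^{2/(n+2)}.
\]
Thus $\hat I\subset D_{a+Cs^{1/(n+2)}}\subset Q$ for all $I\in\cS_H$. By
\eqref{step}, $u\ge e^{-H}L^{-1/\e}\ell$ in these boxes, and their total
measure is at least $Ls$.
\end{proof}

\subsection{The general case}

We next pass from a level set of definite size to a pointwise bound.

\begin{lem}\label{last}
Let $q\ge n+1$ and $s_0\in(0,1)$. If $|\{u\ge\ell\}\cap D_{1/2}|\ge s_0$, then
$\inf_{J_2}u\ge e^{-C\Gamma}\ell$, where $C=C(n,\lambda,\Lambda,q,s_0)$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $K=1+\|\mu\|_q$. Choose $\rho\in2^{\Z}$ with
$\delta'/2<K\rho\le\delta'$, where $\delta'$ is small. Consider the boxes of
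size $2\rho$ which meet $D_{1/2}$. Those in which $\{u\ge\ell\}$ has density
less than $\theta=s_0/(2|D_1|)$ contain a part of this set of measure at most
$s_0/2$. Those which violate the integral condition of Lemma \ref{small}, with
$P=\infty$, have total measure at most
$C(\rho K/\delta_\theta)^{n+1}\le s_0/4$. Applying Lemma \ref{small} to the
remaining boxes, we find $F\subset D_1$ such that
\begin{equation}\label{F}
|F|\ge c,\qquad u(\cdot,s)\ge c\ell\ \text{ in }B_\rho(y)
\quad\text{for all }(y,s)\in F .
\end{equation}

\emph{Step 2: $q=n+1$.} Let $r_j=2^j\rho$ for $0\le j\le k$, where $r_k=1$.
For $(y,s)\in F$, let $m_j$ be the infimum of $u$ on
$B_{r_j}(y)\times\{s+r_j^2-\rho^2\}$. Tubes of radius $r_j$ give
\[
\log\frac{m_j}{m_{j+1}}\le C+\frac C{r_j}
\int_{B_{3r_j}(y)\times(s,s+4r_j^2)}\mu^{n+1}.
\]
The mean of the right side over $F$ is at most $C+C(r_jK)^{n+1}$. Since
$k\le C+C\log K$, some point of $F$ has $\log(\ell/m_k)\le CK^{n+1}$. One more
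tube, of radius $1$, reaches any given point of $J_2$ and loses at most
$CK^{n+1}$.

\smallskip
\emph{Step 3: $q>n+1$.} We first find a point where $u\le\inf_{J_2}u$ and
where $\mu$ is not concentrated. Let $\pi(x,t)=\max\{|x|_\infty,10-t\}$. Apply
the weak type inequality for the maximal function on $\R$ to the image of
$\mu^q\,dx\,dt$ under $\pi$. It gives $a\in(2,3)$ such that
\[
\int_{\{|\pi-a|\le r\}}\mu^q\le CK^qr\quad\text{for all }r>0.
\]
The set $\{\pi=a\}$ is the parabolic boundary of the cylinder
$\{\pi<a\}\supset J_2$. By the classical minimum principle, it contains a
point $(\hat x,\hat t)$ with $u(\hat x,\hat t)\le\inf_{J_2}u$. Put
$\alpha=1-\frac{n+1}q\in(0,1)$ and
$Z(r)=\overline B_{3r}(\hat x)\times[\hat t-r^2,\hat t]$. H\"older's inequality
yields
\begin{equation}\label{mor}
\int_{Z(r)}\mu^{n+1}\le Cr\,(Kr^\alpha)^{n+1}\qquad(0<r\le1).
\end{equation}

Now put $r_j=2^{-j}$, $M_j=r_j^\alpha/\rho\ge Kr_j^\alpha$ and
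$\rho_j=r_j/M_j$. The radii $\rho_j$ decrease, and $\rho_0=\rho$. Let $k$ be
the last index with $M_k\ge1$, so that $M_k<2$. Choose $e$ uniformly at random
in $B_1$, and set
\[
(x_j,t_j)=(\hat x+r_je,\ \hat t-r_j^2),\qquad
m_j=\inf_{B_{\rho_j}(x_j)}u(\cdot,t_j).
\]
For $j<k$, consider the tubes of radius $\rho_j$ from $(x_j,t_j)$ to the points
of $B_{\rho_{j+1}}(x_{j+1})\times\{t_{j+1}\}$. They all lie in the tube
$\cT_j\subset Z(r_j)$ of radius $2\rho_j$ from $(x_j,t_j)$ to
$(x_{j+1},t_{j+1})$. At each time the centre of $\cT_j$ is $\hat x+re$ with
$r\ge r_j/2$. So a given point belongs to $\cT_j$ with probability at most
$(4/M_j)^n$. By Lemma \ref{tube} and \eqref{mor},
\[
\mathbb E\log\frac{m_j}{m_{j+1}}\le
C\big(M_j^2+\rho_j^{-1}M_j^{-n}\,r_jM_j^{n+1}\big)\le CM_j^2 .
\]
The sum over $j$ is at most $CM_0^2\le CK^2$. The tube of radius $\rho_k$ from
$(x_k,t_k)$ to $(\hat x,\hat t)$ lies in $Z(r_k)$, and gives
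$u(\hat x,\hat t)\ge cm_k$.

Finally, fix $s$ such that the slice $F_s$ of $F$ has measure at least $c$.
Choose $y$ uniformly in $F_s$, independently of $e$. Let $\cT$ be the tube of
radius $2\rho$ from $(y,s)$ to $(x_0,t_0)$; note that $t_0-s\ge4$. At each time
its centre is a convex combination of $y$ and $x_0$, and so has a probability
density bounded by $C$. Thus a given point belongs to $\cT$ with probability
at most $C\rho^n$. By \eqref{F} and Lemma \ref{tube},
\[
\mathbb E\log\frac\ell{m_0}\le C\big(\rho^{-2}+\rho^{n-1}K^{n+1}\big)\le CK^2 .
\]
Adding these estimates gives $\log(\ell/u(\hat x,\hat t))\le CK^2$.
\end{proof}

\begin{prop}\label{level}
Let $q\ge n+1$, $0<\e<\e_*$ and $0<s\le1$. If $|\{u\ge\ell\}\cap J_1|\ge s$ and
$\ell\mu^\#(s)\le\delta P$, with $\delta$ from Lemma \ref{grow}, then
\[
\log\frac\ell{\inf_{J_2}u}\le\frac1\e\log\frac1s+C\Gamma+
C\int_s^1\omega\big(\tau,\nu_P^\#(\tau)\big)\frac{d\tau}\tau .
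\]
\end{prop}

\begin{proof}
Decrease $s_0$ so that $Ls_0\le1$. Let $k\ge0$ be the least integer with
$L^ks>s_0$; then $L^k\le1/s$. Apply Lemma \ref{grow} successively with
$L^is$ in place of $s$ and $b_i=1+\nu_P^\#(L^is)$, for $0\le i<k$. The
condition on $P$ persists, because the level and $\mu^\#$ both decrease. The
increments of $a$ add up to at most $Cs_0^{1/(n+2)}\le\frac12$ if $s_0$ is
small. Lemma \ref{last} now gives
\[
\log\frac\ell{\inf_{J_2}u}\le\frac k\e\log L+C\sum_{i<k}\omega(L^is,b_i)+C\Gamma .
\]
Since $\nu_P^\#(\tau)$ varies by a bounded factor on $[L^is,L^{i+1}s]$, the sum
is at most $C$ plus $C$ times the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $P=\infty$ in Proposition \ref{level} and use $\nu_\infty\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{T3} with some $\e'\in(\e,\e_*)$. By \eqref{sharp},
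$\int_0^1(\mu^\#)^2d\tau\le C\|\mu\|_q^2$. If $q>n+2$, the first term of
$\omega$ contributes at most $C\|\mu\|_q^{(n+2)/(n+1)}\le C\Gamma$. If
$q=n+2$, Young's and Hardy's inequalities give, for any $\eta>0$,
\begin{align*}
\int_s^1\big(\tau\mu^\#(\tau)^{n+2}\big)^{1/(n+1)}\frac{d\tau}\tau
&\le\eta\log\frac1s+C_\eta\int_0^1\mu^\#(\tau)^{n+2}d\tau\\
&\le\eta\log\frac1s+C_\eta\|\mu\|_{n+2}^{n+2}.
\end{align*}
Choosing $\eta$ small, we obtain in both cases, for some $\e''>\e$,
\[
u^*(s)\le s^{-1/\e''}\exp\big(C(1+\|\mu\|_q^\sigma)\big)\inf_{J_2}u
\qquad(0<s\le1).
\]
It remains to integrate $(u^*)^\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize $\inf_{J_2}u=1$. Put $K=1+\|\mu\|_q$, $\e=\e_*/2$,
$\eta=\min\{\e/8,1/2\}$, and
\[
s_h:=2^{-n}|\{u\ge e^h\}\cap J_1|\le1,\qquad
\mu_h:=\mu\min\{1,e^{-h/2}|Du|\}\one_{\{|Du|\le e^{2h}\}} .
\]
Let $h\ge C_*\Gamma$ with $C_*$ large, and suppose that $s_h\ge e^{-\eta h}$.
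We apply Proposition \ref{level} to the supersolution $u+e^{h/2}$, with
$\ell=e^h$, $P=e^{2h}$ and $s=s_h$. This is allowed because
$\ell\mu^\#(s)/P\le Ke^{-h/2}\le\delta$. For this supersolution
$\nu_P\le\mu_h$. By \eqref{sharp} and $q\ge2$, for $\tau\le1$,
\[
\omega(\tau,\mu_h^\#(\tau))\le
\big(\|\mu_h\|_q^{\frac{n+2}{n+1}}+\|\mu_h\|_q^2\big)\tau^{-1/\beta}
\le2K^2\Big(\frac{\|\mu_h\|_q}K\Big)^{\frac{n+2}{n+1}}\tau^{-1/\beta}.
\]
The left side in Proposition \ref{level} is at least $\frac h2-\log2$. The
first two terms on the right add up to at most $\frac h4-\log2$. Hence
\[
hs_h^{1/\beta}\le CK^2\big(\|\mu_h\|_q/K\big)^{\frac{n+2}{n+1}}.
\]
Put $\gamma=\frac{(n+1)q}{n+2}\le\beta$. Allowing also for the case
$s_h<e^{-\eta h}$, we have for all $h\ge C_*\Gamma$
\[
(hs_h^{1/\beta})^\gamma\le h^\gamma e^{-\eta\gamma h/\beta}
+CK^{2\gamma}\|\mu_h\|_q^q/K^q .
\]
At every point, $\sum_{j\ge0}\mu_{2^j}^q\le C\mu^q$. Indeed, if $j_0$ is the
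first index with $|Du|\le e^{2^{j_0+1}}$, the earlier terms vanish, and
$\mu_{2^j}\le e^{-2^{j-2}}\mu$ for $j\ge j_0+3$. Using $s_h\le1$ for
$h<C_*\Gamma$, and $K^2\le C\Gamma$, we conclude that
\begin{equation}\label{lor}
\sum_{h\in2^{\Z}}(hs_h^{1/\beta})^\gamma\le C\Gamma^\gamma .
\end{equation}
Since $\gamma\le\beta$, it follows that
$\int_{J_1}(\log^+u)^\beta\le C\sum_{h\in2^{\Z}}h^\beta s_h\le C\Gamma^\beta$.
\end{proof}

\begin{rem}
Estimate \eqref{lor} bounds $\log^+(u/m)$ in the smaller Lorentz space
$L^{\beta,\gamma}(J_1)$.
\end{rem}

\section{Applications}

\subsection{Coefficients in Lorentz spaces}

Theorem \ref{T3} is not tied to the Lebesgue scale.

\begin{cor}
Assume {\rm(S)} and let $m=\inf_{J_2}u+\|f\|_{n+1}$.

{\rm(i)} If $\kappa=\|\mu\|_{L^{n+2,r}(Q)}<\infty$ with $2\le r<\infty$, then
$\|u\|_{L^\e(J_1)}\le e^{C(1+\kappa^r)}m$ for every $\e<\e_*$.

{\rm(ii)} If $\kappa=\|\mu\|_{L^{n+2,\infty}(Q)}<\infty$, then
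$\|u\|_{L^\e(J_1)}\le e^{C(1+\kappa^2)}m$ for
$\e=c\,(1+\kappa)^{-\frac{n+2}{n+1}}$.
\end{cor}

\begin{proof}
Use Theorem \ref{T3} with $q=n+\frac32$, noting that $\|\mu\|_q\le C\kappa$.
By Hardy's inequality, $\tau^{1/(n+2)}\mu^\#(\tau)$ has norm at most $C\kappa$
in $L^r(d\tau/\tau)$, including $r=\infty$. For (i), continue as in the proof
of Theorem \ref{T1}. For (ii), the integral in Theorem \ref{T3} is at most
$C\kappa^{\frac{n+2}{n+1}}\log\frac1s+C\kappa^2$.
\end{proof}

\subsection{The constant in the Harnack inequality}

Let $J_3=(-\frac12,\frac12)^n\times(\frac14,\frac12]$. The next corollary
gives the optimal form of the constant in \cite[Corollary 4.6]{KST}.

\begin{cor}
Assume {\rm(V)} with $q>n+2$. Suppose that $u$ is also an $L^p$-viscosity
subsolution of $u_t+\cP^-(D^2u)-\mu|Du|-f=0$. Then
\[
\sup_{J_3}u\le\exp\big(C(1+\|\mu\|_q^2)\big)\Big(\inf_{J_2}u+\|f\|_p\Big).
\]
\end{cor}

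\begin{proof}
By \cite[Proposition 4.5]{KST}, if $\|\mu\|_q\le1$ and $\e$ is small, then
nonnegative subsolutions satisfy
$\sup_{J_3}u\le C(\|u\|_{L^\e(J_1)}+\|f\|_p)$. Given a point of $J_3$, apply
this in a copy of $Q$ scaled by $r=c(1+\|\mu\|_q)^{-q/(q-n-2)}$, placed so
that the point is the top centre of the copy of $J_3$. We get
$\sup_{J_3}u\le Cr^{-(n+2)/\e}\|u\|_{L^\e(J_1)}+C\|f\|_p$. Theorem \ref{T1}
finishes the proof.
\end{proof}

The power $2$ is optimal, as $e^{bx_1-\lambda b^2t}$ solves
$u_t-\lambda\Delta u+2\lambda b|Du|=0$.

\section{Remarks on optimality}

The exponent in Theorem \ref{T1} cannot exceed $\e_*$, by the definition of
$\e_*$ and Proposition \ref{red}. The other claims of the introduction are
contained in the following theorem.

\begin{thm}\label{opt}
The following hold even for $f=0$, bounded $\mu$, and
$u\in W^{2,1}_\infty(Q)$.
\begin{itemize}
\item[\rm(i)] In Theorems \ref{T1} and \ref{T2}, the power $2$ of $\|\mu\|_q$
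cannot be lowered, for any $q$.
\item[\rm(ii)] For $q=n+2$, the power $n+2$ cannot be lowered, for any $\e>0$.
\item[\rm(iii)] For $n+1\le q<n+2$, there is no bound for $\log^+(u/m)$ in
$L^{\beta'}(J_1)$ with $\beta'>\beta$, however small $\|\mu\|_q$ is. In
particular, \eqref{WH} fails for every $\e>0$.
\item[\rm(iv)] For $q<n+1$, there are supersolutions with $u=1$ in $J_1$ for
which $\inf_{J_2}u$ and $\|\mu\|_q$ are both arbitrarily small.
\item[\rm(v)] For $q=n+1$, the power $n+1$ cannot be lowered.
\end{itemize}
\end{thm}

Since $\cP^+(X)\ge-\lambda\Tr X$, it suffices to construct functions with
$u_t-\lambda\Delta u+\mu|Du|\ge0$.

\subsection{Explicit examples}

\begin{proof}[Proof of {\rm(i)--(iv)}]
Let $b$ be large and $S(x)=\sech(b|x|)$. Then $|DS|=bS\tanh(b|x|)$ and
$\Delta S\le b^2S(2\tanh^2(b|x|)-1)$. So if $\chi(t)>0$ and
$\chi'\ge-\lambda b^2\chi$, the function $U=\chi S$ satisfies
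\begin{equation}\label{sech}
U_t-\lambda\Delta U\ge-2\lambda b|DU|\ge-2\lambda b^2U .
\end{equation}

(i) Take $u=e^{-\lambda b^2t}S$ and $\mu=2\lambda b$. Then
$\log(u/\inf_{J_2}u)\ge9\lambda b^2-\sqrt n\,b$ in $J_1$.

(ii) Let $\varrho=|x|^2+\lambda((t-\frac14)^2+\eta^4)^{1/2}$ and
$u=\varrho^{-k}$, where $k$ is fixed so that $2k\ge1+(n+2)/\e$. Then
\[
u_t-\lambda\Delta u\ge-4\lambda k(k+1)|x|^2\varrho^{-k-2}\ge-\mu|Du|,
\qquad\mu=2\lambda(k+1)\varrho^{-1/2}.
\]
As $\eta\to0$, we have $\|\mu\|_{n+2}^{n+2}\le C\log(1/\eta)$,
$\inf_{J_2}u\le C$ and $\|u\|_{L^\e(J_1)}\ge c/\eta$.

(iii) Fix a small $\kappa>0$, and put
\[
M=\kappa b^{\frac{n+2-q}{n+1}},\qquad
U=e^MS\sech\big(\lambda b^2(t-\tfrac14)\big),\qquad u=1+t+U .
\]
By \eqref{sech}, $u$ is a supersolution for
$\mu=2\lambda b\one_{\{2\lambda b^2U>1\}}$. For large $b$ we have
$1\le\inf_{J_2}u\le12$ and $\|\mu\|_q^q\le CM^{n+1}b^{q-n-2}=C\kappa^{n+1}$. On
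the other hand, $\log u\ge M/2$ on the subset of $J_1$ where $b|x|\le M/4$ and
$\lambda b^2|t-\frac14|\le M/4$. This set has measure
$cM^{n+1}b^{-n-2}=c(\kappa)M^{-\beta}$. Let $b\to\infty$.

(iv) Let $y=x-b(10-t)e_1$ and $w=b^{-3}(\cosh(b|y|)+n\lambda b^2t)$. Since
$\Delta\cosh(b|y|)\le nb^2(1+\sinh(b|y|))$, we have
\[
w_t-\lambda\Delta w\ge-(1+n\lambda)b|Dw|.
\]
Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(s)=s$ for
$s\le\frac12$ and $\Theta=1$ for $s\ge\frac32$. Then $u=\Theta(w)$ is a
supersolution for $\mu=(1+n\lambda)b\one_{\{w<2\}}$. In $Q\cap\{w<2\}$ we have
$|y|\le Cb^{-1}\log b$ and $10-t\le C/b$. Hence $u=1$ in $J_1$ and
$\|\mu\|_q^q\le Cb^{q-n-1}(\log b)^n\to0$, while $u(0,10)\le C/b$.
\end{proof}

\subsection{The endpoint $q=n+1$}

For (v) we build, by recursion, a drift which carries a Brownian particle out
of $Q$ with very high probability. Let $Z_t$ be Brownian motion with generator
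$\lambda\Delta$, started at $0$. A \emph{profile} is a bounded, compactly
supported, upper semicontinuous function $\nu(x,t)\ge0$, and its \emph{mass}
is $\iint\nu^{n+1}$. A progressively measurable process $\alpha$ is an
\emph{admissible control} if
\[
|\alpha_t|\le\nu(X_t,t),\qquad\text{where }X_t=x+\int_0^t\alpha_s\,ds+Z_t .
\]
All our controls are piecewise constant and depend measurably on $x$, so they
can be concatenated. Parabolic scaling by $R$ replaces $\nu$ by
$R^{-1}\nu(x/R,t/R^2)$ and multiplies the mass by $R$. Several profiles are
combined by taking their maximum, which has at most the sum of their masses.

Let $\Sigma$ be the segment from $0$ to $e_1$. For $H\ge1$ and $1/d\in\N$, we
say that $\cM(H,d,m)$ holds if the following is true. For every $\eta\in(0,1)$
there are $\tau\le1/400$ and a profile of mass at most $m$, supported in
$\overline B_4\times[0,\tau]$, such that from each $x$ with
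$\dist(x,\Sigma)\le d$ some admissible control achieves $|X_\tau|\le\eta$ with
probability at least $1-e^{-H}$. We call such a profile, with its controls, a
\emph{device of precision $\eta$}.

\begin{lem}\label{focus}
$\cM(H,1,CH^n)$ holds for every $H\ge1$.
\end{lem}

\begin{proof}
Let $r_i=2^{1-i}$ and $\tau_i=cr_i^2/(H+i)$, for $i\ge0$. Use consecutive
time intervals of lengths $\tau_i$, stopping once $r_i\le\eta$. On the $i$th
interval let $\nu=r_i/\tau_i$ in $\overline B_{2r_i}$. Suppose that the
interval begins at a point $x'$ with $|x'|\le r_i$, which is true for $i=0$.
Use the constant control $-x'/\tau_i$, and switch it off if the increment of
$Z$ reaches the size $r_i/2$. For small $c$ this happens with probability at
most $e^{-H-i-1}$. Otherwise the interval ends in $\overline B_{r_{i+1}}$. The
mass is at most $C\sum_ir_i(H+i)^n\le CH^n$.
\end{proof}

\begin{lem}\label{rec}
There is $C_*=C_*(n,\lambda)$ such that, if $k\ge C_*$ is an integer,
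$H\ge C_*k\log(1/d)$ and $C_*d\,(kH)^n\le1$, then
\[
\cM(H,d,m)\ \Longrightarrow\ \cM(kH/3,\ d^{3k},\ 2km+1).
\]
\end{lem}

\begin{proof}
Put $l=d^{4k+4}$ and $R_j=d^{2j}$. We use $k$ consecutive stages, in the order
$j=k,k-1,\dots,1$. Stage $j$ lasts for the time $2R_j^2$ and has two parts.

The \emph{train} consists of $1/l$ copies of a device of precision $d$, scaled
by $l$ and placed end to end along $\Sigma$. They act one immediately after
another, beginning with the copy at $e_1$. The train has mass at most $m$ and
lasts for a time at most $l$. Say that it passes the point $ile_1$ when the
copy with target $ile_1$ finishes. A particle which is within $dl$ of this
point at that moment can be brought to $\overline B_{dl}$, with probability of
failure at most $l^{-1}e^{-H}$.

The \emph{collectors} are $1/R_j$ copies of a device of precision $dl/R_j$,
scaled by $R_j$ and placed end to end along $\Sigma$. Their total mass is at
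most $m$. Each is timed to finish when the train passes its target. If the
train departs after the duration of one collector, then all collectors start
within the first $l$ units of time of the stage.

At the beginning of each stage, a particle that has not yet succeeded selects
the nearest of the $1/R_j$ subsegments. It waits, with zero control, for the
corresponding collector. If it is then within $dR_j$ of that subsegment, it
makes an \emph{attempt}: it uses the collector and then the train. The attempt
succeeds if it ends in $\overline B_{dl}$. After a success, the control is
zero until the end of stage $1$. Given the past, an attempt fails with
probability at most $(1+l^{-1})e^{-H}\le e^{-H/2}$. So the probability of $k$
failed attempts is at most $e^{-kH/2}$.

Let $G$ be the event that, for every $j$, the oscillation of $Z$ is at most
$R_j/(4d)$ during stage $j$, and at most $dR_j/2$ during its first $l$ units of
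time. As $l\le d^4R_j^2$,
\[
\mathbb P(G^c)\le Cke^{-c/d^2}\le e^{-kH}.
\]
We claim that, on $G$, we have $\dist(X,\Sigma)\le dR_j/2$ at the beginning of
each stage $j$. For $j=k$ this holds because $d^{3k}\le dR_k/2$. During stage
$j$ the profile vanishes at distance more than $4R_j$ from $\Sigma$. Whatever
the control, at the end of the stage the distance is therefore at most
\[
4R_j+\frac{R_j}{4d}\le\frac{R_j}{2d}=\frac{dR_{j-1}}2,
\]
which proves the claim. Thus, on $G$, an attempt is made at every stage until
one succeeds. After a success, at the end of stage $1$ we have
$|X|\le dl+\sum_jR_j/(4d)\le d$.

Finally, append the device of Lemma \ref{focus} with parameter $kH$, scaled by
$d$, and precise enough to end in $\overline B_\eta$. Its mass is at most
$Cd(kH)^n\le1$. The whole construction is supported in $\overline B_4$, lasts
for a time at most $2d^2\le1/400$, and has mass at most $2km+1$. It fails with
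probability at most $e^{-kH/2}+2e^{-kH}\le e^{-kH/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}{\rm(v)}]
Fix $N\in\N$, let $k$ be large, and put
\[
H_i=k^3(k/3)^i,\qquad d_i=2^{-k(3k)^i},\qquad m_i=Ck^{3n}(3k)^i .
\]
Lemma \ref{focus} gives $\cM(H_0,d_0,m_0)$. If $k$ is large in terms of $N$,
the hypotheses of Lemma \ref{rec} hold for every $i<N$. Hence
$\cM(H_N,d_N,m_N)$ holds. Take a corresponding device of precision $1/20$,
scale it by $20$, and translate it by $-20e_1$. We obtain a profile $\nu$, of
duration $T\le1$ and mass at most $20m_N$, which brings a particle from $0$
into $\overline B_1(-20e_1)$ with probability at least $1-e^{-H_N}$.

Choose a smooth compactly supported $\mu(x,t)\ge\nu(x,10-t)$ of mass at most
$21m_N$. Let $u$ be the bounded classical solution of
$u_t-\lambda\Delta u+\mu|Du|=0$ in $\R^n\times(10-T,10]$ with initial data
$\chi\in C_c^\infty(\R^n)$, where $0\le\chi\le1$, $\chi=1$ on $[-10,10]^n$ and
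$\chi=0$ on $\overline B_1(-20e_1)$. Extend $u$ by $1$ to the earlier part of
$Q$. Then $u\in W^{2,1}_\infty(Q)$ is a nonnegative supersolution, and $u=1$ in
$J_1$. By It\^o's formula, $u(X_s,10-s)$ has drift
$\mu|Du|+\alpha_s\cdot Du\ge0$. Therefore
\[
\inf_{J_2}u\le u(0,10)\le\mathbb E\chi(X_T)\le e^{-H_N}.
\]
Here $H_N=3^{-N}k^{N+3}$, while $\|\mu\|_{n+1}^{n+1}\le C(N)k^{N+3n}$. Letting
$k\to\infty$, we see that a bound of the form $C(1+\|\mu\|_{n+1}^\sigma)$ in
Theorem \ref{T2} forces $\sigma\ge(n+1)\frac{N+3}{N+3n}$. Since $N$ is
arbitrary, $\sigma\ge n+1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bow} D. Bowman, Harnack inequality for non-uniformly elliptic
equations in non-divergence form, arXiv:2604.13303.
\bibitem{Cab} X. Cabr\'e, Nondivergent elliptic equations on manifolds with
nonnegative curvature, Comm. Pure Appl. Math. 50 (1997).
\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of
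fully non-linear equations, Ann. of Math. 130 (1989).
\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch,
On viscosity solutions of fully nonlinear equations with measurable
ingredients, Comm. Pure Appl. Math. 49 (1996).
\bibitem{CP} L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic
equations in divergence form, Comm. Pure Appl. Math. 51 (1998).
\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta and D. Tonon, Second
order mean field games with degenerate diffusion and local coupling,
NoDEA 22 (2015).
\bibitem{Ch1} G. Chen, Non-divergence parabolic equations of second order with
critical drift in Lebesgue spaces, arXiv:1511.01215.
\bibitem{Ch2} G. Chen, Non-divergence parabolic equations of second order with
critical drift in Morrey spaces, arXiv:1602.00819.
\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, $L^p$-theory for
fully nonlinear uniformly parabolic equations, Comm. Partial Differential
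Equations 25 (2000).
\bibitem{DKL} H. Dong, N. V. Krylov and X. Li, On fully nonlinear elliptic and
parabolic equations with VMO coefficients in domains, St. Petersburg Math. J.
24 (2013).
\bibitem{KST} S. Koike, A. \'Swi\k{e}ch and S. Tateyama, Weak Harnack
inequality for fully nonlinear uniformly parabolic equations with unbounded
ingredients and applications, arXiv:1811.07510.
\bibitem{Kr86} N. V. Krylov, On estimates of the maximum of a solution of a
parabolic equation and estimates of the distribution of a semimartingale,
Mat. Sb. 130 (1986).
\bibitem{Kr12} N. V. Krylov, Some $L_p$-estimates for elliptic and parabolic
operators with measurable coefficients, Discrete Contin. Dyn. Syst. Ser. B 17
(2012); arXiv:1201.4573.
\bibitem{Kr21} N. V. Krylov, On diffusion processes with drift in $L_{d+1}$,
arXiv:2102.11465.
\bibitem{Kr26} N. V. Krylov, Stochastic It\^o equations and parabolic
second-order equations with singular drift, arXiv:2605.03236.
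\bibitem{KrS} N. V. Krylov and M. V. Safonov, A certain property of solutions
of parabolic equations with measurable coefficients, Izv. Akad. Nauk SSSR
Ser. Mat. 44 (1980).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, Acta Math. 156 (1986).
\bibitem{L} G. M. Lieberman, Second Order Parabolic Differential Equations,
World Scientific, 1996.
\bibitem{Maz} V. G. Maz'ya, Sobolev Spaces, Springer, 1985.
\bibitem{Moo} C. Mooney, Harnack inequality for degenerate and singular
elliptic equations with unbounded drift, arXiv:1407.2874.
\bibitem{Saf} M. V. Safonov, Non-divergence elliptic equations of second order
with unbounded drift, Amer. Math. Soc. Transl. Ser. 2, 229 (2010).
\bibitem{Sav} O. Savin, Small perturbation solutions for elliptic equations,
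Comm. Partial Differential Equations 32 (2007).
\bibitem{SS} B. Sirakov and P. Souplet, The V\'azquez maximum principle and the
Landis conjecture for elliptic PDE with unbounded coefficients, Adv. Math. 387
(2021).
\bibitem{Tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for
second-order parabolic equations, Comm. Partial Differential Equations 10
(1985).
\bibitem{W} L. Wang, On the regularity theory of fully nonlinear parabolic
equations I, Comm. Pure Appl. Math. 45 (1992).
\bibitem{YW} Y. Wang, Small perturbation solutions for parabolic equations,
Indiana Univ. Math. J. 62 (2013).
\end{thebibliography}
\end{document}
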